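\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\VI}{\mathsf{VI}}
\newcommand{\VIC}{\mathsf{VIC}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\mathsf{T}}

\begin{document}

\title{Growth of Representations of Finite Classical Groups\\ via Extrapolation of the Rank}
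\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the dimension growth problem for finitely generated $\VIC$- and $\SI$-modules, the general linear and symplectic analogues of $\FI$-modules, over every finite commutative ring and with coefficients in any field. For a local ring with residue field $\FF_q$, the dimension in rank $n$ is eventually a polynomial in $n$ and $q^n$. We reduce the problem to one of counting, and identify the exponential terms by showing that the counts are $\ell$-adically continuous in the rank for almost all primes $\ell$, following Yanovski's treatment of Morava-Euler characteristics. We deduce the same law for the other classical groups, and for the integral homology of congruence subgroups of mapping class groups and of automorphism groups of free groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Counting and stability}

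The first thing one asks about a sequence of representations is how their dimensions grow. For the symmetric groups there is a complete answer. Let $\FI$ be the category of finite sets and injections, and let $k$ be a field. An $\FI$-\textit{module} is a functor $M$ from $\FI$ to $k$-vector spaces. It is \textit{finitely generated} if there is a finite set of elements lying in no proper subfunctor. We use the same terms for other source categories.

\begin{thm}[{Church-Ellenberg-Farb-Nagpal \cite[Theorem B]{CEFN}}]\label{CEFN}
If $M$ is a finitely generated $\FI$-module over any field, then $\dim M(n)$ agrees with a polynomial in $n$ for $n\gg0$.
\end{thm}

This is one of the most used results in representation stability, since it turns finite generation, which can often be proved abstractly, into a formula for Betti numbers.

Putman and Sam \cite{PS} developed the parallel theory for the classical groups over a finite commutative ring $R$. It is based on the following categories:
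\begin{enumerate}
\item $\VI(R)$, of the free modules $R^n$ and the injections which admit a splitting.
\item $\VIC(R)$, of the free modules $R^n$ and the injections with a chosen splitting.
\item $\SI(R)$, of the symplectic modules $R^{2n}$ and the maps preserving the form.
\end{enumerate}
In each case, $M(n)$ denotes the value of a module on the $n$-th object. Putman and Sam proved that finitely generated modules over these categories are noetherian. They also showed that congruence subgroups give rise to such modules. For instance, the $i$-th homology groups of the level $m$ mapping class groups form a finitely generated $\SI(\ZZ/m)$-module. One would thus like to have a counterpart of Theorem \ref{CEFN}.

\begin{qst}\label{Question}
What is the form of the sequence $\dim M(n)$, for a finitely generated module $M$ over $\VI(R)$, $\VIC(R)$ or $\SI(R)$?
\end{qst}

Several cases are known. For $R=\FF_q$ and $k$ of characteristic zero, Gan and Watterlond showed that the dimension is eventually a polynomial in $q^n$, both for $\VI$ \cite{GW1} and for $\VIC$ \cite{GW2}. Nagpal \cite{Nag1} extended this, for $\VI(\FF_q)$, to all $k$ in which $q$ is invertible. Djament and Gaujal \cite{DG} treated functors defined on \textit{all} linear maps over a finite ring, again when its order is invertible in $k$. Without a hypothesis on $k$, Sam and Snowden \cite[Corollary 8.3.4]{SS} proved that $\VI$-modules have rational Hilbert series (see also \cite{Tos}). Their method counts words which avoid certain patterns, and it does not exclude terms such as $(q+1)^n$.

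To our knowledge, the question has remained open for $\VIC$ and $\SI$ in positive characteristic, and over rings such as $\ZZ/p^2$. These cases matter most for congruence subgroups, where $R=\ZZ/m$ and the unstable homology is typically found at the primes dividing $m$.

\subsubsection{The growth law}

Throughout, $R$ is a non-zero finite commutative ring, $q_1,\dots,q_r$ are the orders of its residue fields, and $\Gamma\le\QQ^\times$ is the group they generate.

\begin{defn}
A sequence is \textit{$R$-polynomial} if for $n\gg0$ it agrees with a finite sum
\[
\sum_{\lambda\in\Gamma\cap\ZZ}P_\lambda(n)\,\lambda^n,\qquad P_\lambda\in\QQ[x].
\]
\end{defn}

If $R$ is local with residue field $\FF_q$, this means a polynomial in $n$ and $q^n$. If $R=\ZZ/m$, it means a polynomial in $n$ and the numbers $p^n$ for the primes $p\mid m$. Our main result answers Question \ref{Question}.

\begin{thmx}\label{A}
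Let $M$ be a finitely generated module over $\VI(R)$, $\VIC(R)$ or $\SI(R)$, with coefficients in any field $k$. The sequence $\dim M(n)$ is $R$-polynomial.
\end{thmx}

The same holds for the orthogonal and unitary groups, and over non-commutative finite rings (Proposition \ref{Classical}). For $R=k=\FF_q$, the module $V\mapsto V^{\otimes i}\otimes k[V^j]$ has dimension $n^iq^{jn}$, so every monomial allowed by the theorem occurs. The powers of $n$ are, however, special to the defining characteristic.

\begin{thmx}\label{B}
In Theorem \ref{A}, suppose that $|R|$ is invertible in $k$. Then the polynomials $P_\lambda$ are constant, and $M$ has finite length modulo the modules which vanish in all large ranks.
\end{thmx}

For $\VI(\FF_q)$, this is due to Nagpal \cite{Nag1,Nag2}. Since Theorem \ref{A} holds in every characteristic, it also gives integral information.

\begin{thmx}\label{C}
Fix $m\ge2$ and $i\ge0$. Let $G_n$ be the level $m$ congruence subgroup, either of the mapping class group of a genus $n$ surface with one boundary component, or of $\Aut(F_n)$. There is a finite set $T$ of prime powers, independent of $n$, such that
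\[
H_i(G_n;\ZZ)\simeq\ZZ^{b(n)}\oplus\bigoplus_{t\in T}(\ZZ/t)^{b_t(n)},
\]
where for $n\gg0$ the multiplicities $b(n)$ and $b_t(n)$ are polynomials in $n$ and the numbers $p^n$ for the primes $p\mid m$.
\end{thmx}

Our arguments use noetherianity, and give no bound on the rank from which these formulae hold.

\subsubsection{Extrapolating the rank}

Our starting point is an idea of Yanovski \cite{Yan}. For a $\pi$-finite $p$-space $X$, he considers the number of homotopy classes of maps from the $n$-torus to $X$, and shows that it is $\ell$-adically continuous in $n$ for primes $\ell\mid p-1$. He interprets the $n$-th finite difference of this sequence as the number of \textit{new} maps, those which depend on all the coordinates. The group $(\ZZ/\ell)^n$ acts on the new maps with large orbits, so Mahler's criterion applies. He then extrapolates to $n=-1$ and recovers the homotopy cardinality of $X$.

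We apply this method to the rank of a classical group, and for almost all $\ell$ at once. This is possible if we let the rank increase in steps of size $f$, where $\ell\mid q_i^f-1$ for all $i$. Continuity at so many primes is a strong constraint, as two examples with $R=\FF_q$ illustrate:
\begin{enumerate}
\item For the sequence $q^n$, the $h$-th difference with step $f$ is $q^n(q^f-1)^h$. It counts the vectors of length $n+fh$ whose last $h$ blocks of length $f$ are non-zero, and $(\ZZ/\ell)^h$ acts freely on these.
\item For the sequence $(q+1)^n$ and $\ell\mid q+1$, the $h$-th difference at $n=0$ is an $\ell$-adic unit for every $h$. Thus, this sequence cannot arise from such a count.
\end{enumerate}
In general, a term $\lambda^n$ can occur only if $\lambda$ lies in $\Gamma$ modulo almost every prime, and by a theorem of Schinzel it then lies in $\Gamma$.

A vector space has no orbits to count, so we first have to reach a counting problem. For this we apply finite differences to the module itself. Every element satisfies difference equations, and the directions which these equations involve determine a finite set of points in a Grassmannian. We show that, up to modules of a simpler kind, $M(n)$ is a direct sum over this Grassmannian of spaces which form finitely generated $\FI$-modules. Theorem \ref{CEFN} supplies the polynomials $P_\lambda$, and it remains to count the points of the Grassmannian of each stable type. Over a field one could list the types using Witt's theorem. The $\ell$-adic argument needs no such list, and works over every $R$.

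\subsubsection{Relation to generic representation theory}

Several ingredients of the reduction have precedents. Direct sums over Grassmannians with polynomial fibres were introduced by Djament \cite{Dja}, for functors on all linear maps over a finite field. Our Lemma \ref{Separation} is an analogue of the simplicity theorems of Powell \cite{Pow} and Djament in that setting. Its proof uses the classical device of eliminating terms from a functional equation by taking differences; for equations of this kind see \cite{Aus}. Artin-Rees lemmas for equivariant modules appear in \cite{SS2}. Finally, encoding morphisms as words and deleting repeated letters is basic to \cite{PS} and \cite{SS}.

\subsubsection{Outline}

Sections \ref{Sec:Diff} and \ref{Sec:Count} concern $\VIC(R)$. In Section \ref{Sec:Diff}, we set up the difference equations and reduce to direct sums of $\FI$-modules. In Section \ref{Sec:Count}, we count the summands using $\ell$-adic continuity, and prove Theorems \ref{A} and \ref{B} for $\VIC(R)$. In Section \ref{Sec:Ex}, we deduce the remaining cases and Theorem \ref{C}, and discuss the extrapolation to rank $-1$.

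\section{Difference Equations}\label{Sec:Diff}

In this section and the next, a \textit{module} is a $\VIC(R)$-module over a field $k$. We use throughout that submodules of finitely generated modules are finitely generated \cite[Theorem D]{PS}.

\subsubsection{Morphisms as words}

Let $c\ge2$ be the characteristic of $R$. Let $\Lambda=R\times R$, with the involution $\xi\mapsto\bar\xi$ which swaps the factors, and put $e=(1,0)$. We take the objects of $\VIC(R)$ to be the integers $n\ge0$. A morphism $a\to n$ is a pair $\psi=(\psi',\psi'')$ of $n\times a$ matrices over $R$ with $\psi''^{\,\tr}\psi'=1$. Equivalently, it is an $n\times a$ matrix over $\Lambda$ with
\[
\bar\psi^{\,\tr}\psi=1.
\]
Composition is matrix multiplication, and $g\in\GL_n(R)$ corresponds to the automorphism $(g,(g^{-1})^\tr)$. We write $\iota\colon a\to n$ for the standard inclusion.

Every morphism $\psi\colon a\to n$ is of the form $g\iota$ with $g\in\GL_n(R)$. Indeed, the kernel of $\psi''^{\,\tr}$ is projective of constant rank over a product of local rings, so it is free, and we complete the columns of $\psi'$ by a basis of it.

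Let $D_a=\Lambda^a$ be the module of row vectors. We view an $n\times a$ matrix as a \textit{word} of length $n$, whose \textit{letters} are its rows. The \textit{weight} of a letter $\xi\in D_a$ is the matrix $\bar\xi^{\,\tr}\xi$, so a word is a morphism exactly when its weights sum to $1$. Note that the letters $e\xi$ and $\bar e\xi$ have weight zero, and that any $c$ equal letters have total weight zero.

For $\psi\colon a\to n$, the map $D_n\to D_a$ given by $\xi\mapsto\xi\psi$ is surjective. For a $\Lambda$-submodule $U\subseteq D_a$, we put
\[
\psi_*U=\{\xi\in D_n\mid\xi\psi\in U\}.
\]
The operation $\psi_*$ is injective and functorial in $\psi$. Since $D_n/\psi_*U\simeq D_a/U$, it preserves the \textit{colength} of $U$, by which we mean the length of the $\Lambda$-module $D_a/U$.

\subsubsection{Categorifying finite differences}

Morphisms cannot be added, but the letters of weight zero provide a substitute.

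\begin{defn}
For $\varphi=(\varphi_1,\dots,\varphi_m)\in D_a^m$, let $t_\varphi\colon a\to a+2m$ be the morphism whose letters are those of the identity of $a$, followed by
\[
e\varphi_1,\ \bar e\varphi_1,\ \dots,\ e\varphi_m,\ \bar e\varphi_m.
\]
For a module $M$ and $x\in M(a)$, we define for every $m\ge0$ a linear map on the group algebra of $D_a^m$ by
\[
\hat x\colon k[D_a^m]\longrightarrow M(a+2m),\qquad[\varphi]\mapsto t_\varphi x.
\]
\end{defn}

We regard $\varphi$ also as an $m\times a$ matrix. Comparing letters gives
\begin{align}
t_\varphi\,\psi&=(\psi\oplus1)\,t_{\varphi\psi}&&\text{for }\psi\colon a\to b,\ \varphi\in D_b^m,\label{Nat}\\
t_\theta\,t_\varphi&=t_{(\varphi,\,\theta t_\varphi)}&&\text{for }\varphi\in D_a^m,\ \theta\in D_{a+2m}^{m'}.\label{Comp}
\end{align}
In the second formula, $\theta t_\varphi$ is an affine function of $\varphi$. Namely,
\begin{equation}\label{Affine}
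\theta t_\varphi=\theta^0+\theta^1\varphi,
\end{equation}
where $\theta^0$ consists of the first $a$ columns of $\theta$, and $\theta^1$ is the $m'\times m$ matrix with entries $\theta^1_{ji}=e\theta_{j,a+2i-1}+\bar e\theta_{j,a+2i}$.

For a submodule $U\subseteq D_a$, let $I_U\subseteq k[D_a^m]$ be the ideal generated by the elements $[u]-1$ with $u\in U^m$. These are the difference operators in the direction of $U$. We suppress $m$ from the notation, and note that $I_U+I_{U'}=I_{U+U'}$.

\begin{defn}
An ideal $J$, formed from the $I_U$ by sums, products and intersections, \textit{kills} $x\in M(a)$ if $\hat x(J)=0$ for every $m\ge0$. The element $x$ has \textit{level $\le d$} if it is killed by a product $I_{U_1}\cdots I_{U_j}$ in which every $U_i$ has colength $\le d$. A module has level $\le d$ if all its elements do.
\end{defn}

We allow repeated factors. We also allow the empty product, which is the unit ideal and kills only $x=0$ (take $m=0$). Thus, level $\le-1$ means zero.

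\begin{lem}\label{Push}
If $\prod_iI_{U_i}$ kills $x\in M(a)$, then $\prod_iI_{\psi_*U_i}$ kills $\psi x$ for every $\psi\colon a\to b$. The elements of level $\le d$ form a submodule, and every finitely generated module has level $\le d$ for some $d$.
\end{lem}

\begin{proof}
By \eqref{Nat}, we have $\widehat{\psi x}[\varphi]=(\psi\oplus1)\hat x[\varphi\psi]$. The algebra homomorphism induced by $\varphi\mapsto\varphi\psi$ maps $I_{\psi_*U}$ into $I_U$, which gives the first claim. If $J$ kills $x$ and $J'$ kills $x'$, then $JJ'$ kills $x+x'$, which gives the second. Finally, every element is killed by $I_0=0$, so each generator has finite level.
\end{proof}

\subsubsection{A uniform Artin-Rees lemma}

We need to compare products of the ideals $I_U$ with their intersections, uniformly in $m$. For this we use the following:

\begin{thm}[{Cohen \cite{Coh}; see \cite[Theorem 1.1]{HS}}]\label{Cohen}
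Let $E$ be a finite set, and let the permutations of $\NN$ act on the polynomial ring $k[X_{\varepsilon,i}\mid\varepsilon\in E,\ i\in\NN]$ through the index $i$. Every invariant ideal is generated by finitely many orbits.
\end{thm}

\begin{lem}\label{AR}
For submodules $U_1,\dots,U_j\subseteq D_a$, there is an $s\ge1$ such that, for all $m$,
\[
I_{U_1}^s\cap\dots\cap I_{U_j}^s\ \subseteq\ I_{U_1}\cdots I_{U_j}\qquad\text{in }k[D_a^m].
\]
\end{lem}

\begin{proof}
Let $A$ be the group algebra of $\bigoplus_\NN D_a$, with the ideals $I_U$ defined in the same way. Each $k[D_a^m]$ is a retract of $A$, compatibly with these ideals, so it suffices to prove the inclusion in $A$. By induction on $j$, it is enough to show that for $I=I_U$ and a permutation invariant ideal $J\subseteq A$, we have $I^s\cap J\subseteq IJ$ for some $s$.

Write $\xi^{(i)}$ for $\xi\in D_a$ placed in the $i$-th summand. The Rees algebra $\bigoplus_vI^vY^v\subseteq A[Y]$ is generated by the elements $[\xi^{(i)}]$ and $([u^{(i)}]-1)Y$, for $\xi\in D_a$, $u\in U$ and $i\in\NN$. It is therefore an equivariant quotient of a ring as in Theorem \ref{Cohen}. Hence, its homogeneous invariant ideal $\bigoplus_v(I^v\cap J)Y^v$ is generated in degrees less than some $s$. We get
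\[
I^s\cap J=\sum_{v<s}I^{s-v}(I^v\cap J)\subseteq IJ.\qedhere
\]
\end{proof}

\subsubsection{Standard modules}

By a \textit{pair} of colength $d$ we mean $(a,U)$, where $U\subseteq D_a$ is a submodule of colength $d$.

\begin{defn}
A \textit{$d$-standard module} is a module $N$ with decompositions
\[
N(a)=\bigoplus_UN(a,U),
\]
indexed by the pairs of colength $d$, such that:
\begin{enumerate}
\item Every $\psi\colon a\to b$ maps $N(a,U)$ into $N(b,\psi_*U)$.
\item Every element of $N(a,U)$ is killed by a power of $I_U$.
\end{enumerate}
\end{defn}

For a submodule $L\subseteq N$, let $\overline L$ be the span of the homogeneous components of the elements of $L$. Since $\psi_*$ is injective, $\overline L$ is a submodule, and it is again $d$-standard.

\begin{lem}\label{Separation}
For every submodule $L$ of a $d$-standard module, $\overline L/L$ has level $\le d-1$.
\end{lem}

\begin{proof}
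Write $x\in L(a)$ as $x_0+\dots+x_j$, with $x_i\in N(a,U_i)$ for distinct $U_i$. It suffices to show that the class of $x_0$ modulo $L$ has level $\le d-1$. Choose $s$ such that $I_{U_i}^s$ kills $x_i$ for all $i$, and put $J=\prod_{i\ge1}I_{U_i}^s$. The maps $\hat x_0$ and $\hat x$ agree on $J$, and $\hat x$ takes values in $L$. Hence, the class of $x_0$ is killed by
\[
I_{U_0}^s+J\ \supseteq\ \prod_{i\ge1}(I_{U_0}+I_{U_i})^{2s}=\prod_{i\ge1}I_{U_0+U_i}^{2s}.
\]
As $U_0$ and $U_i$ are distinct and of colength $d$, their sum has colength $\le d-1$.
\end{proof}

The main step of the reduction is that every module is close to a standard one.

\begin{prop}\label{Approx}
Let $M$ be a finitely generated module of level $\le d$, where $d\ge0$. There are a finitely generated $d$-standard module $N$ and a map $\eta\colon M\to N$ whose kernel and cokernel have level $\le d-1$.
\end{prop}

\begin{proof}
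For a pair $(a,U)$ of colength $d$, let $K(a,U)\subseteq M(a)$ consist of the elements killed by a product of ideals $I_{U'}$, in which each $U'$ has colength $\le d$ and is different from $U$. This is a subspace, and we set
\[
N(a,U)=M(a)/K(a,U).
\]
By Lemma \ref{Push}, a morphism $\psi\colon a\to b$ maps $K(a,U)$ into $K(b,\psi_*U)$. Thus, the spaces $N(a)=\bigoplus_UN(a,U)$ form a module satisfying condition (1). By the same lemma, if $W$ is not in the image of $\psi_*$, then $\psi$ maps all of $M(a)$ into $K(b,W)$. It follows that the quotient maps are the components of a map of modules $\eta\colon M\to N$. We have $\overline{\eta(M)}=N$, and $N$ is generated by the components of the images of the generators of $M$.

\medskip\noindent\textit{The module $N$ is standard.} Fix $x\in M(a)$ and $U$ of colength $d$. Let $\cU$ be the set of all submodules of $D_a$ of colength $\le d$. By Lemma \ref{AR}, there is an $s$ such that $\bigcap_{U'\in\cU}I_{U'}^s$ kills $x$. We claim that $I_U^s$ kills the class of $x$ in $N(a,U)$.

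The ideal $I_U^s\subseteq k[D_a^m]$ is spanned by elements $z=\sum z_\varphi[\varphi]$ which are supported on a single coset $C$ of $U^m$. Fix such a $z$. By \eqref{Affine}, the submodule $W=(t_\varphi)_*U$ is the same for all $\varphi\in C$. We have to show that $y=\hat x(z)$ lies in $K(a+2m,W)$. By \eqref{Comp}, we have $\hat y=\hat x\circ\Psi$ for the linear map
\[
\Psi\colon k[D_{a+2m}^{m'}]\longrightarrow k[D_a^{m+m'}],\qquad\Psi[\theta]=\sum_{\varphi\in C}z_\varphi\,[(\varphi,\theta t_\varphi)].
\]
We read this formula in two ways.

First, fix $\theta$. By \eqref{Affine}, $\Psi[\theta]$ is the product of $[(0,\theta^0)]$ with the image of $z$ under the algebra homomorphism induced by $\varphi\mapsto(\varphi,\theta^1\varphi)$. This homomorphism maps $I_U$ into $I_U$. Hence, the whole image of $\Psi$ lies in $I_U^s$.

Second, let $\pi_\varphi$ be the algebra homomorphism induced by $\theta\mapsto(0,\theta t_\varphi)$, so that
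\[
\Psi(w)=\sum_{\varphi\in C}z_\varphi\,[(\varphi,0)]\,\pi_\varphi(w).
\]
Since $\pi_\varphi$ maps $I_{(t_\varphi)_*U'}$ into $I_{U'}$, the ideal
\[
J=\prod_{\varphi\in C}\ \prod_{U'\in\cU,\ U'\ne U}I_{(t_\varphi)_*U'}^s
\]
satisfies $\Psi(J)\subseteq I_{U'}^s$ for every $U'\in\cU$ other than $U$.

Together these give $\Psi(J)\subseteq\bigcap_{U'\in\cU}I_{U'}^s$ for all $m'$, so $J$ kills $y$. The submodules occurring in $J$ have colength $\le d$, and they differ from $W$ because $(t_\varphi)_*$ is injective. Thus, $y\in K(a+2m,W)$.

\medskip\noindent\textit{The kernel and cokernel.} The cokernel has level $\le d-1$ by Lemma \ref{Separation}. Let $x\in M(a)$ be in the kernel. If $D_a$ has no submodule of colength $d$, then $x$ already has level $\le d-1$. Otherwise, for each $U$ of colength $d$, choose a product $J_U$ which shows that $x\in K(a,U)$. Then $\sum_UJ_U$ kills $x$.

Using repeatedly the inclusion $(\mathfrak a+\mathfrak b)(\mathfrak a+\mathfrak c)\subseteq\mathfrak a+\mathfrak b\mathfrak c$, we see that $\sum_UJ_U$ contains a product of ideals $I_V$, where each $V=\sum_UV_U$ is obtained by choosing one factor $I_{V_U}$ from every $J_U$. Such a $V$ has colength $\le d$. If its colength were $d$, then $V$ would be one of the indices $U$. The corresponding summand $V_V\subseteq V$ has colength $\le d$, so it would equal $V$, contrary to the choice of $J_V$. Hence, $x$ has level $\le d-1$.
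\end{proof}

\begin{cor}\label{Devissage}
For every finitely generated module $M$, the sequence $\dim M(n)$ is an integer linear combination of the sequences $\dim N(n)$ of finitely generated standard modules $N$.
\end{cor}

\begin{proof}
The kernel and cokernel in Proposition \ref{Approx} are finitely generated, the former by noetherianity. The claim follows by induction on the level.
\end{proof}

\subsubsection{Polynomial fibres}

We next determine the growth of the summands of a standard module. For $\iota\colon a\to a+n$, we have $\iota_*U=U\oplus\Lambda^n$. An injection of finite sets defines a morphism of $\VIC(R)$ with entries $0$ and $1$. Acting by these on the last $n$ coordinates makes
\[
F(n)=N(a+n,\,U\oplus\Lambda^n)
\]
an $\FI$-module.

\begin{prop}\label{Fibre}
Let $N$ be a finitely generated $d$-standard module and $(a,U)$ a pair of colength $d$. The $\FI$-module $F$ is finitely generated. If $|R|$ is invertible in $k$, then $\dim F(n)$ is bounded.
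\end{prop}

\begin{proof}
Choose finitely many homogeneous generators $x\in N(b,W)$ of $N$, and an $s\ge1$ such that each of them is killed by the corresponding $I_W^s$. The space $F(n)$ is spanned by the elements $\psi x$, where $\psi\colon b\to a+n$ satisfies $\psi_*W=U\oplus\Lambda^n$. We call the last $n$ letters of $\psi$ its \textit{tail}. They lie in $W$, and replacing them by other elements of $W$ does not change $\psi_*W$.

Let $\mathbf 1\in\Lambda^c$ be the column of ones, and let $\epsilon_1,\epsilon_2$ be the first two basis columns. Let $\delta$ be the $c\times2$ matrix with columns
\[
\delta_1=e\mathbf 1+\bar e\epsilon_1,\qquad\delta_2=e\epsilon_2+\bar e\mathbf 1.
\]
We have $\bar\delta_1^\tr\delta_1=\bar\delta_2^\tr\delta_2=1$ and $\bar\delta_1^\tr\delta_2=\bar ec=0$, so $\delta$ is a morphism $2\to c$. Since $e\delta_1+\bar e\delta_2=\mathbf 1$, it turns the word $(e\xi,\bar e\xi)$ into $c$ copies of $\xi$.

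Suppose that a letter $\xi\ne0$ occurs at least $cs$ times in the tail of $\psi$. After permuting the tail, $\psi$ consists of a word $\psi_0$ followed by $s$ blocks of $c$ copies of $\xi$. Each block has weight zero, so $\psi_0$ is a morphism. For $S\subseteq\{1,\dots,s\}$, let $u_S\in W^s$ have the entry $\xi$ at the positions in $S$ and $0$ elsewhere. The morphism
\[
\psi^S=(\psi_0\oplus\delta^{\oplus s})\,t_{u_S}
\]
is obtained from $\psi$ by replacing the blocks outside $S$ with zeros. Since $\hat x$ vanishes on $\prod_{i=1}^s([u_{\{i\}}]-1)$, we get
\begin{equation}\label{Cube}
\sum_S(-1)^{|S|}\psi^Sx=0.
\end{equation}
This expresses $\psi x$ through words with fewer non-zero letters. By induction, $F(n)$ is spanned by those $\psi x$ whose tail has fewer than $cs|W|$ non-zero letters. These come from $F(n')$ with $n'$ bounded, and each $F(n')$ is finite dimensional. Thus, $F$ is finitely generated.

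If $|R|$ is invertible in $k$, then $I_W$ is generated by an idempotent, so we may take $s=1$. Now \eqref{Cube} says that $\psi x$ is unchanged when $c$ zeros of the tail are replaced by $c$ copies of a letter $\xi\in W$, or conversely. If the tail has at least $c$ zeros, we can therefore move any non-zero letter $\xi$ to the place of any zero: insert $c$ copies of $\xi$, one of them at the desired place, and then erase the other $c-1$ copies together with the original. So for large $n$, the space $F(n)$ is spanned by those $\psi x$ whose tail vanishes beyond its first $c|W|$ positions. The number of these is bounded.
\end{proof}

\section{Counting Types}\label{Sec:Count}

In this section we count the summands of a standard module, and complete the proofs of Theorems \ref{A} and \ref{B} for $\VIC(R)$. We shall use the following local-global principle:

\begin{thm}[{Schinzel \cite[Theorem 2]{Sch}}]\label{Schinzel}
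Let $K$ be a number field and let $\lambda,\alpha_1,\dots,\alpha_r\in K^\times$. Suppose that for all but finitely many primes $\mathfrak l$ of $K$, the congruence $\lambda\equiv\alpha_1^{x_1}\cdots\alpha_r^{x_r}\pmod{\mathfrak l}$ has a solution in integers. Then $\lambda$ lies in the subgroup of $K^\times$ generated by $\alpha_1,\dots,\alpha_r$.
\end{thm}

\subsubsection{Types and their words}

\begin{defn}
A \textit{type} is a class of pairs under the equivalence relation generated by $(a,U)\sim(b,\psi_*U)$ for all $\psi\colon a\to b$. For a type $\tau$, let $\nu_\tau(n)$ be the number of pairs $(n,U)$ in $\tau$.
\end{defn}

The isomorphism class of $B=D_n/U$ depends only on the type of $(n,U)$. A word $\alpha\in B^n$, viewed as a column, defines a map $D_n\to B$ by $\xi\mapsto\xi\alpha$. This map is surjective exactly when the letters of $\alpha$ generate $B$. For a morphism $\psi$ with source $n$, the letters of $\psi\alpha$ and of $\alpha$ generate the same submodule, and
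\[
\ker(\psi\alpha)=\psi_*\ker\alpha.
\]
A useful case is the \textit{repetition} $\rho\colon n\to n+c$, obtained from the identity by inserting $c$ further copies of one letter, at any positions. The word $\rho\alpha$ is obtained from $\alpha$ in the same way.

\begin{lem}\label{Types}
There are finitely many types of colength $d$. For every finitely generated $d$-standard module $N$ and every such type $\tau$, there is a $P_\tau\in\QQ[x]$ such that $\dim N(n,U)=P_\tau(n)$ for all $(n,U)\in\tau$ with $n\gg0$. In particular,
\[
\dim N(n)=\sum_\tau\nu_\tau(n)P_\tau(n)\qquad\text{for }n\gg0.
\]
If $|R|$ is invertible in $k$, then the $P_\tau$ are constant.
\end{lem}

\begin{proof}
Write $U=\ker\alpha$, where $\alpha\in B^n$ and $B=D_n/U$ has at most $|R|^d$ elements. If $n>c|R|^d$, some letter of $\alpha$ occurs at least $c+1$ times, so $U=\rho_*U'$ for a repetition $\rho$. Thus, every pair is of the form $(n,\psi_*U_0)$ for one of the finitely many pairs $(a,U_0)$ with $a\le c|R|^d$. This proves the first claim.

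For any pair $(a,U_0)$, the dimension of $N(n,U_0\oplus\Lambda^{n-a})$ is eventually a polynomial in $n$, by Proposition \ref{Fibre} and Theorem \ref{CEFN}. This polynomial is constant if $|R|$ is invertible in $k$. Since every $\psi\colon a\to n$ is of the form $g\iota$, we have
\[
N(n,\psi_*U_0)\simeq N(n,U_0\oplus\Lambda^{n-a}).
\]
It follows that the polynomial depends only on the type. Applying the same isomorphism to the finitely many pairs above gives a bound on $n$ which works for all $U$.
\end{proof}

Fix a type $\tau$, with its module $B$. Let $\cW_n\subseteq B^n$ be the set of words which generate $B$ and whose kernel has type $\tau$, and put
\[
w(n)=|\cW_n|=|\Aut_\Lambda(B)|\cdot\nu_\tau(n).
\]
A word $\alpha$ lies in $\cW=\bigsqcup_n\cW_n$ if and only if $\psi\alpha$ does. In particular, membership in $\cW$ is unaffected by the action of $\GL_n(R)$, by inserting zeros, and by repetitions. These are the only properties of $\tau$ that we use.

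\begin{lem}\label{Recurrence}
Let $K=\QQ(\mu_c)$. There are distinct algebraic integers $\lambda_1,\dots,\lambda_v\in K$ and coefficients $\gamma_1,\dots,\gamma_v\in K^\times$ such that, with the convention $0^0=1$,
\[
w(n)=\sum_i\gamma_i\lambda_i^n\qquad\text{for all }n\ge0.
\]
\end{lem}

\begin{proof}
By invariance under permutations and repetitions, whether a word lies in $\cW$ depends only on its set of letters $S\subseteq B$, and on their multiplicities modulo $c$. By inclusion-exclusion and orthogonality of characters, the number of words of length $n$ with set of letters $S$ and multiplicities $(m_b)_{b\in S}$ modulo $c$ is
\[
\frac1{c^{|S|}}\sum_{S'\subseteq S}(-1)^{|S|-|S'|}\sum_{z\in\mu_c^S}\Big(\prod_{b\in S}z_b^{-m_b}\Big)\Big(\sum_{b\in S'}z_b\Big)^n.
\]
We sum finitely many such expressions and collect terms.
\end{proof}

So far, the bases $\lambda_i$ are only known to be sums of roots of unity. Continuity in $n$ will show that most such sums cancel.

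\subsubsection{$\ell$-Adic continuity}

Let $\ell$ be a prime which does not divide $|R|$, and let $f=f_\ell$ be the order of the image of $\Gamma$ in $\FF_\ell^\times$.

\begin{lem}\label{Elliptic}
There is a $g\in\GL_f(R)$ of order $\ell$ such that $\langle g\rangle$ acts freely on $B^f\smallsetminus\{0\}$.
\end{lem}

\begin{proof}
Let $Q(x)=1+x+\dots+x^{\ell-1}$. Over $\FF_{q_i}$, this polynomial is separable, and its irreducible factors have degree equal to the order of $q_i$ modulo $\ell$, which divides $f$. By Hensel's lemma, one of them lifts to a monic factor of $Q$ over the corresponding local factor of $R$. Taking block sums of the companion matrices, for all the local factors, we obtain an $f\times f$ matrix $g$ over $R$ with $Q(g)=0$. Thus $g^\ell=1$, and $g\ne1$ because $\ell$ is a unit.

The matrix $(g^{-1})^\tr$ is also a root of $Q$, and hence so is the matrix over $\Lambda$ corresponding to $g$. If $\beta\in B^f$ is fixed by $g$, then $\ell\beta=Q(g)\beta=0$, so $\beta=0$. As $\ell$ is prime, the other orbits are free.
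\end{proof}

We now follow the argument of \cite[Section 2]{Yan}.

\begin{defn}
Divide a word of length $n+fh$ into a head of length $n$ and $h$ blocks of length $f$. The word is \textit{new} if all $h$ blocks are non-zero.
\end{defn}

\begin{prop}\label{Continuity}
For all $n,h\ge0$, we have
\[
\ell^h\ \Big|\ \sum_{j=0}^h(-1)^{h-j}\binom hj\,w(n+fj).
\]
Consequently, $h\mapsto w(n+fh)$ extends to a continuous function $\ZZ_\ell\to\ZZ_\ell$.
\end{prop}

\begin{proof}
Deleting zero blocks identifies the words of $\cW_{n+fh}$ which vanish on a given set of $h-j$ blocks with $\cW_{n+fj}$. By inclusion-exclusion, the displayed sum is the number of new words in $\cW_{n+fh}$.

Let $g$ be as in Lemma \ref{Elliptic}. The block diagonal subgroup
\[
\{1_n\}\times\langle g\rangle^h\ \le\ \GL_{n+fh}(R)
\]
has order $\ell^h$ and preserves $\cW_{n+fh}$. It acts freely on the new words, which proves the divisibility. The last claim follows from Mahler's theorem \cite{Mah}, by which a function $\NN\to\ZZ_\ell$ extends continuously to $\ZZ_\ell$ if and only if its iterated differences at $0$ tend to zero.
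\end{proof}

\subsubsection{Identifying the bases}

\begin{thm}\label{Bases}
For every type $\tau$, the sequence $\nu_\tau(n)$ is a rational linear combination of sequences $\lambda^n$ with $\lambda\in\Gamma\cap\ZZ$.
\end{thm}

\begin{proof}
Write $w(n)$ as in Lemma \ref{Recurrence}. Let $\mathfrak l$ be a prime of $K$ above a prime $\ell\nmid|R|$, and let $f=f_\ell$. By Proposition \ref{Continuity}, for each $n$ the sum
\[
\sum_{i=1}^v\lambda_i^n\cdot\gamma_i(\lambda_i^f-1)^h
\]
tends $\mathfrak l$-adically to zero as $h\to\infty$. The Vandermonde matrix $(\lambda_i^n)$ with $0\le n<v$ is invertible and independent of $h$, so each $\gamma_i(\lambda_i^f-1)^h$ tends to zero. This means that
\[
\lambda_i^f\equiv1\pmod{\mathfrak l}.
\]
In particular, $\lambda_i\ne0$. The image of $\Gamma$ in the residue field of $\mathfrak l$ has order $f$, so it contains every solution of $x^f=1$ in that field. Hence, it contains the image of $\lambda_i$.

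This holds for all but finitely many $\mathfrak l$, so $\lambda_i\in\Gamma$ by Theorem \ref{Schinzel}. Being a rational algebraic integer, $\lambda_i$ lies in $\ZZ$. Inverting the Vandermonde matrix once more shows that the $\gamma_i$ are rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $\VIC(R)$]
Combine Corollary \ref{Devissage}, Lemma \ref{Types} and Theorem \ref{Bases}.
\end{proof}

\subsubsection{Non-defining characteristic}

Call a finitely generated module \textit{negligible} if it vanishes in all large ranks. This is the case if it is generated by elements each of which is sent to zero by some morphism. Indeed, finitely many of these elements suffice, and every morphism $a\to n$ with $n\ge b$ factors through any given morphism $a\to b$.

\begin{proof}[Proof of Theorem \ref{B} for $\VIC(R)$]
The $P_\lambda$ are constant because the $P_\tau$ of Lemma \ref{Types} are. Since $M$ is noetherian, it remains to show that it is artinian modulo negligible modules. We argue by induction on the level $d$, the case $d=-1$ being trivial. By Proposition \ref{Approx}, it suffices to treat a finitely generated $d$-standard module $N$.

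Let $J_a$ be the product of the $I_U$ over all $U\subseteq D_a$ of colength $\le d-1$. As $I_U^2=I_U$, an element of rank $a$ has level $\le d-1$ exactly when $J_a$ kills it. For a module $L$, let $L^\flat$ be the submodule generated by the spaces $\hat x(J_a)$, for all $a$, $m$ and $x\in L(a)$. Thus, $L^\flat$ is the smallest submodule of $L$ whose quotient has level $\le d-1$.

We claim that if $L'\subseteq L$ are finitely generated and $L/L'$ is negligible, then so is $L^\flat/L'^\flat$. Given $x\in L(a)$, choose $\iota\colon a\to b$ with $\iota x\in L'(b)$. The surjection $k[D_b^m]\to k[D_a^m]$ induced by $\varphi\mapsto\varphi\iota$ maps $I_W$ onto $I_{W\iota}$, and the colength of $W\iota$ is at most that of $W$. So the image of $J_b$ contains $J_a$. By \eqref{Nat},
\[
(\iota\oplus1)\,\hat x(J_a)\ \subseteq\ \widehat{\iota x}(J_b)\ \subseteq\ L'^\flat,
\]
which proves the claim.

Now let $L_1\supseteq L_2\supseteq\cdots$ be submodules of $N$. The constants $P_\tau$ of the standard modules $\overline{L_i}$ are non-negative integers which do not increase with $i$, and there are finitely many $\tau$. So there is a $j$ such that, with $L=\overline{L_j}$, the quotient $L/\overline{L_i}$ is negligible for all $i\ge j$. By Lemma \ref{Separation}, we have
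\[
(\overline{L_i})^\flat\subseteq L_i\subseteq L.
\]
By the claim, modulo negligible modules the $L_i$ with $i\ge j$ lie between $L^\flat$ and $L$. Since $L/L^\flat$ is finitely generated of level $\le d-1$, the chain stabilizes by induction.
\end{proof}

\section{Examples and Applications}\label{Sec:Ex}

\subsubsection{Classical groups}

The case of $\VIC(R)$ implies all the others. Let $A$ be a finite $R$-algebra, not necessarily commutative. Note that every finite ring is such an algebra over its centre. We consider the following categories $\mathcal C$, each with a functor $\Theta\colon\VIC(R)\to\mathcal C$:
\begin{enumerate}
\item Free $A$-modules of finite rank, with either all linear maps or the injections which admit a splitting. Here $\Theta n=A^n$, and $\psi=(\psi',\psi'')$ acts by $\psi'$.
\item The category $\VIC(A)$, where $\Theta$ is extension of scalars.
\item Free modules of finite rank with a non-singular form, and the maps preserving the form. The forms may be alternating or quadratic over $R$, or hermitian over $A$ for an $R$-linear involution. Here $\Theta n=V_0\perp H^{\perp n}$, for a fixed object $V_0$ and the hyperbolic plane $H$. The morphism $\psi$ acts by the identity on $V_0$, and by $\psi'$ and $\psi''$ on the two standard Lagrangians.
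\end{enumerate}

\begin{prop}\label{Classical}
In each of these cases, if $M$ is a finitely generated $\mathcal C$-module, then $M\circ\Theta$ is a finitely generated $\VIC(R)$-module. In particular, $\dim M(\Theta n)$ is $R$-polynomial.
\end{prop}

\begin{proof}
Fix an object $C$ of $\mathcal C$. A morphism $C\to\Theta n$ is described by its components in the $n$ summands, which form a word in a finite alphabet, together with a component in $V_0$ in case (3). In case (2), a letter records the components of both the injection and the splitting.

For large $n$, some letter occurs at least $c+1$ times, and we delete $c$ of its copies. The result is a morphism $C\to\Theta(n-c)$. In case (1), this is because one copy remains. In cases (2) and (3), it is because $c$ equal letters contribute zero to the composite with the splitting, or to the form. The original morphism is recovered by composing with $\Theta\rho$ for a repetition $\rho$.

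Thus, $n\mapsto k[\mathrm{Hom}(C,\Theta n)]$ is a finitely generated $\VIC(R)$-module. The module $M\circ\Theta$ is a quotient of a finite sum of these.
\end{proof}

This proves Theorem \ref{A} for $\VI(R)$ and $\SI(R)$. Theorem \ref{B} follows as well, since restriction along $\Theta$ is exact and detects vanishing in large ranks.

\subsubsection{Congruence subgroups}

For a subgroup $\mathfrak U\le R^\times$, let $\VIC(R,\mathfrak U)$ be the subcategory of $\VIC(R)$ in which automorphisms are required to have determinant in $\mathfrak U$, and all other morphisms are retained.

\begin{lem}\label{Special}
Theorem \ref{A} holds for $\VIC(R,\mathfrak U)$.
\end{lem}

\begin{proof}
By \cite[Theorem D]{PS}, a finitely generated module $M$ is noetherian. It is therefore the cokernel of a map between finite sums of modules $k[\mathrm{Hom}(a,-)]$. The same matrix of morphisms presents a finitely generated $\VIC(R)$-module $M'$. If $n$ exceeds all the ranks $a$ which occur, then the sets $\mathrm{Hom}(a,n)$ are the same in both categories, so $M(n)\simeq M'(n)$.
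\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \cite[Theorems I and K]{PS}, the groups $M(n)=H_i(G_n;\ZZ)$ form a finitely generated module with coefficients in $\ZZ$. The source category is $\VIC(\ZZ/m,\{\pm1\})$ for free groups, and $\SI(\ZZ/m)$ for surfaces. Such modules are noetherian by \cite[Theorems D and E]{PS}. Hence, the torsion subgroups of the $M(n)$ form a finitely generated submodule, and are annihilated by a single positive integer. This gives the finite set $T$.

The multiplicities are $b(n)=\dim_\QQ(M(n)\otimes\QQ)$ and, for a prime power $p^j\in T$,
\[
b_{p^j}(n)=\dim_{\FF_p}\big(p^{j-1}M/p^jM\big)(n)-\dim_{\FF_p}\big(p^jM/p^{j+1}M\big)(n).
\]
All the modules occurring here are finitely generated, with coefficients in a field. The result follows from Theorem \ref{A} and Lemma \ref{Special}.
\end{proof}

\subsubsection{Rank $-1$}

We end by returning to the use made of extrapolation in \cite{Yan}. For a finitely generated $\VIC(R)$-module $M$, let $\Phi_M(n)=\sum P_\lambda(n)\lambda^n$ be the expression of Theorem \ref{A}. It is unique, and it makes sense for every $n\in\ZZ$.

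\begin{cor}
For every $n\in\ZZ$ and every prime $\ell\nmid|R|$, we have
\[
\Phi_M(n)=\lim_{j\to\infty}\dim M(n+f_\ell\,\ell^j)\qquad\text{in }\QQ_\ell.
\]
In particular, this limit is independent of $\ell$ and lies in $\ZZ[1/|R|]$. It is additive in short exact sequences and multiplicative in tensor products.
\end{cor}

\begin{proof}
For $\lambda\in\Gamma$, we have $\lambda^{f_\ell}\equiv1$ modulo $\ell$, so $\lambda^{f_\ell\ell^j}\to1$. This gives the formula. It shows that the rational number $\Phi_M(n)$ lies in $\ZZ_\ell$ for all $\ell\nmid|R|$. A tensor product of finitely generated modules is finitely generated, by the argument of Proposition \ref{Classical} applied to pairs of morphisms with a common target. Additivity and multiplicativity pass from the dimensions to the limit.
\end{proof}

For a finite $R$-module $B$, the module $n\mapsto k[B^n]$ has the value $1/|B|$ at $n=-1$, which is the homotopy cardinality of the classifying space of $B$. Thus, $M\mapsto\Phi_M(-1)$ extends this homotopy cardinality, additively and multiplicatively, to all finitely generated $\VIC(R)$-modules.

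\end{document}
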